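\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{R\'enyi entropy power inequality by a Gaussian coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the R\'enyi Entropy Power Inequality (EPI) of Li \cite{Li18}, for every order $p>1$ and in every dimension. The two summands are coupled through a pair of correlated Gaussian vectors, and H\"older's inequality is applied once. The proof does not invoke the sharp Young inequality, involves no entropy of order other than $p$, and solves no optimization problem. We also show that Li's exponent is the smallest one that works in all dimensions.
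\end{abstract}

\section{Introduction}

Fix $p>1$ and write $p'=p/(p-1)$. For a random vector $X$ in $\R^n$ with density $f$, the $p$-R\'enyi entropy and the $p$-R\'enyi entropy power are
$$
h_p(X)=\frac{1}{1-p}\log\int_{\R^n}f(x)^pdx,
\qquad
N_p(X)=e^{2h_p(X)/n}=\|f\|_p^{-2p'/n}.
$$
Thus $h_p(X)$ is finite exactly when $f\in L^p$. The limiting order $p=1$ gives Shannon's entropy. For it, the Entropy Power Inequality (EPI) of Shannon \cite{Sha48} and Stam \cite{Sta59} says that $N_1(X+Y)\geq N_1(X)+N_1(Y)$ when $X$ and $Y$ are independent.

For $p>1$, Bobkov and Chistyakov \cite{BC15} obtained such an inequality up to a constant factor, which Ram and Sason \cite{RS16} improved. Bobkov and Marsiglietti \cite{BM17} traded the factor for an exponent, proving
\begin{align}\label{eq:r-epi}
N_p^\alpha(X+Y)\geq N_p^\alpha(X)+N_p^\alpha(Y)
\end{align}
with $\alpha=(p+1)/2$. Li \cite{Li18} lowered the exponent to
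\begin{align}\label{eq:alpha}
\alpha=\left(1+\frac{p+1}{p-1}\log_2\frac{p+1}{2p}+\frac{\log_2p}{p-1}\right)^{-1}.
\end{align}
His proof builds on Dembo, Cover and Thomas \cite{DCT91}. It linearizes \eqref{eq:r-epi} and applies the sharp Young inequality of Beckner \cite{Bec75} and Brascamp and Lieb \cite{BL76}. This brings in two auxiliary orders $q,r$, which are then removed by interpolation. What remains is to maximize a quotient of two functions of one variable, and this is done by comparing their first and second derivatives.

The closest earlier work is that of Rioul \cite{Rio18, Rio19}, who keeps these stages and proves the entropic form of Young's inequality along the way. As in Barthe's proof of Young's inequality \cite{Bar98}, he transports Gaussians to the normalized powers $f^q$ and $g^r$ of the two densities. He then uses an invariance property and a conditional information inequality for R\'enyi entropies. For the maximization, \cite{Rio19} refers to \cite{Li18} or to a calculus lemma of Marsiglietti and Melbourne \cite{MM19}.

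We transport Gaussians to $f$ and $g$ themselves, and we take the two Gaussians to be correlated. This gives a coupling of $X$ and $Y$. Since $\int f^p=\E f(X)^{p-1}$ under any coupling, one application of H\"older's inequality produces the three $L^p$ norms in \eqref{eq:r-epi} directly, so there is no passage to other orders and back. In place of the maximization we use that a power series $\phi$ with non-negative coefficients of sum one satisfies $\phi(st)\geq\phi(s)\phi(t)$ on $[0,1]$. The treatment of the Jacobians is not new: the arithmetic-geometric mean inequality followed by a change of variables is Barthe's device \cite{Bar98}, and its use with triangular maps and an independent Gaussian coordinate is found in Rioul \cite{Rio17, Rio18}.

Section \ref{sec:r-epi} contains the whole proof. Section \ref{sec:exponent}, on which the proof does not depend, shows that no exponent smaller than \eqref{eq:alpha} works in all dimensions.

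\section{R\'enyi EPI}\label{sec:r-epi}

We begin with the classical map of Rosenblatt \cite{Ros52} and Knothe \cite{Kno57}, and recall its construction. Call a smooth map $T:\R^n\to\R^n$ \emph{triangular} if its Jacobian matrix $T'$ is everywhere lower triangular with positive diagonal. Then $T_i$ depends only on $x_1,\dots,x_i$ and is strictly increasing in $x_i$, so $T$ is injective. Call a density \emph{regular} if it equals $(1-\varepsilon)f_0+\varepsilon\gamma_0$, where $0<\varepsilon\leq1$, $f_0$ is a smooth compactly supported density, and $\gamma_0$ is a Gaussian density. By truncation and mollification, every probability density in $L^p$ is an $L^p$ limit of regular densities.

\begin{lem}\label{lem:knothe}
For a regular density $f$ and a Gaussian density $\gamma$ on $\R^n$, there is a triangular diffeomorphism $T$ of $\R^n$ with
$$
\gamma(x)=f(T(x))\det T'(x).
$$
In particular, $T$ carries $\gamma$ to $f$.
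\end{lem}

\begin{proof}
Let $m_i$ be the marginal density of the first $i$ coordinates under $f$, with $m_0=1$. These functions are smooth and positive. Define
$$
R_f(x)_i=\frac{1}{m_{i-1}(x_1,\dots,x_{i-1})}\int_{-\infty}^{x_i}m_i(x_1,\dots,x_{i-1},t)dt.
$$
The map $R_f$ is triangular, and $\det R_f'=\prod_i m_i/m_{i-1}=f$. Solving for one coordinate at a time shows that its image is $(0,1)^n$. Take $T=R_f^{-1}\circ R_\gamma$.
\end{proof}

The constants will be expressed through the function
$$
\phi(s)=\frac{1+s}{2}\log_2(1+s)+\frac{1-s}{2}\log_2(1-s),\qquad -1\leq s\leq 1.
$$
Its definition can be restated as follows: for $x,y>0$,
\begin{align}\label{eq:pair}
x\log_2x+y\log_2y=(x+y)\left(\log_2\frac{x+y}{2}+\phi\Big(\frac{x-y}{x+y}\Big)\right).
\end{align}

\begin{lem}\label{lem:phi}
For $s,t\in[-1,1]$, we have $\phi(s)\leq s^2$ and $\phi(st)\geq\phi(s)\phi(t)$.
\end{lem}

\begin{proof}
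The Taylor series is $\phi(s)=\sum_{j\geq1}c_js^{2j}$, with $c_j=(2j(2j-1)\log2)^{-1}>0$ and $\sum_jc_j=\phi(1)=1$. This gives the first claim. The second is Chebyshev's sum inequality:
\[
\phi(st)-\phi(s)\phi(t)=\sum_{i<j}c_ic_j(s^{2i}-s^{2j})(t^{2i}-t^{2j})\geq0.\qedhere
\]
\end{proof}

\begin{thm}[Li \cite{Li18}]\label{thm:r-epi}
Let $p>1$ and let $\alpha$ be given by \eqref{eq:alpha}. If $X$ and $Y$ are independent random vectors in $\R^n$ with finite $p$-R\'enyi entropies, then
$$
N_p^\alpha(X+Y)\geq N_p^\alpha(X)+N_p^\alpha(Y).
$$
\end{thm}

\begin{proof}
Denote by $f$, $g$ and $k=f\ast g$ the densities of $X$, $Y$ and $X+Y$. Fix $\lambda,\mu>0$ with $\lambda+\mu=1$, and put
$$
a=1-\frac{\lambda}{p'},\qquad b=1-\frac{\mu}{p'},\qquad
M=\frac{(\lambda a)^a(\mu b)^b\,p^{1/p}}{\lambda\mu}.
$$
Note that $a,b>0$ and $a+b=1+1/p$. We first prove that
\begin{align}\label{eq:norms}
\|k\|_p\leq M^{-n/2}\|f\|_p^\lambda\|g\|_p^\mu.
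\end{align}
By Jensen's inequality, convolution with a probability density is a contraction of $L^p$. Hence $0<\|k\|_p<\infty$, and both sides of \eqref{eq:norms} are $L^p$-continuous in the probability densities $f$ and $g$. So we may assume in proving \eqref{eq:norms} that $f$ and $g$ are regular.

\medskip\noindent\emph{The coupling.}
Let $W$ and $Z$ be independent centered Gaussian vectors in $\R^n$ with covariances $p^{-1}I$ and $\lambda\mu I$. Then
$$
U=\lambda W+Z,\qquad V=\mu W-Z
$$
are centered Gaussian vectors with covariances $\lambda aI$ and $\mu bI$. Write $\gamma_W,\gamma_Z,\gamma_U,\gamma_V$ for the four densities. The substitution $u=\lambda w+z$, $v=\mu w-z$ preserves Lebesgue measure on $\R^{2n}$, and it satisfies
$$
\frac{|u|^2}{\lambda}+\frac{|v|^2}{\mu}=|w|^2+\frac{|z|^2}{\lambda\mu}.
$$
Exponentiating this and inserting the normalizing constants gives
\begin{align}\label{eq:gauss}
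\gamma_U(u)^a\gamma_V(v)^b=M^{-n/2}\gamma_W(w)^{1/p}\gamma_Z(z).
\end{align}
The powers of $2\pi$ cancel here because $a+b=1+1/p$.

Let $T$ and $S$ be the maps of Lemma \ref{lem:knothe} that carry $\gamma_U$ to $f$ and $\gamma_V$ to $g$. For fixed $z$, the map
$$
\Theta_z(w)=T(\lambda w+z)+S(\mu w-z)=T(u)+S(v)
$$
is triangular, with $\Theta_z'(w)=\lambda T'(u)+\mu S'(v)$. The arithmetic-geometric mean inequality for each diagonal entry gives $(\det T'(u))^\lambda(\det S'(v))^\mu\leq\det\Theta_z'(w)$, that is,
\begin{align}\label{eq:jacobian}
\gamma_U(u)^\lambda\gamma_V(v)^\mu\leq f(T(u))^\lambda g(S(v))^\mu\det\Theta_z'(w).
\end{align}
Since $\Theta_z$ is injective, $\int k(\Theta_z(w))^p\det\Theta_z'(w)dw\leq\int k^p$ for every $z$. As $W$ and $Z$ are independent, it follows that
$$
D=\frac{k(\Theta_Z(W))^p\det\Theta_Z'(W)}{\gamma_W(W)}
\qquad\text{satisfies}\qquad \E D\leq\int k^p.
$$

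\medskip\noindent\emph{H\"older's inequality.}
Multiplying \eqref{eq:gauss} by the power $1/p'$ of \eqref{eq:jacobian}, we get
$$
\gamma_U(u)\gamma_V(v)\leq M^{-n/2}\left(\frac{f(T(u))^\lambda g(S(v))^\mu\det\Theta_z'(w)}{\gamma_W(w)}\right)^{1/p'}\gamma_W(w)\gamma_Z(z).
$$
Now $\int k^p=\E k(X+Y)^{p-1}$ and $p-1=p/p'$. Therefore
\begin{align*}
\int k^p&=\iint k(T(u)+S(v))^{p-1}\gamma_U(u)\gamma_V(v)dudv\\
&\leq M^{-n/2}\,\E\left[\big(f(T(U))^{p-1}\big)^{\lambda/p}\big(g(S(V))^{p-1}\big)^{\mu/p}D^{1/p'}\right]\\
&\leq M^{-n/2}\left(\int f^p\right)^{\lambda/p}\left(\int g^p\right)^{\mu/p}\left(\int k^p\right)^{1/p'}.
\end{align*}
The last line uses H\"older's inequality with $\lambda/p+\mu/p+1/p'=1$, and the fact that $T(U)$ and $S(V)$ have densities $f$ and $g$. Dividing by the last factor proves \eqref{eq:norms}.

\medskip\noindent\emph{The constant.}
Put $s=\lambda-\mu$ and $t=(p-1)/(p+1)$, so that $p'(a+b)=1/t$ and $(b-a)/(a+b)=st$. Apply \eqref{eq:pair} to the pairs $(\lambda,\mu)$, $(b,a)$ and $(1,1/p)$. The last two have the same sum, and we obtain
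\begin{align*}
p'\log_2M&=-\lambda\log_2\lambda-\mu\log_2\mu+p'\left(a\log_2a+b\log_2b-\frac1p\log_2\frac1p\right)\\
&=1-\phi(s)+\frac{\phi(st)-\phi(t)}{t}.
\end{align*}
At $\lambda=\mu=1/2$ we have $a=b=(p+1)/(2p)$, and the equality of these two lines reads $1/\alpha=1-\phi(t)/t$. Lemma \ref{lem:phi} now shows that $\alpha>0$ and that, for every $\lambda$,
$$
p'\log_2M\geq(1-\phi(s))\left(1-\frac{\phi(t)}{t}\right)=-\frac{1}{\alpha}\log_2(\lambda^\lambda\mu^\mu).
$$
Hence \eqref{eq:norms}, raised to the power $-2\alpha p'/n$, yields
$$
N_p^\alpha(X+Y)\geq\left(\frac{N_p^\alpha(X)}{\lambda}\right)^\lambda\left(\frac{N_p^\alpha(Y)}{\mu}\right)^\mu.
$$
Choose $\lambda$ and $\mu$ proportional to $N_p^\alpha(X)$ and $N_p^\alpha(Y)$. Both fractions then equal $N_p^\alpha(X)+N_p^\alpha(Y)$.
\end{proof}

\begin{rmk}
Inequality \eqref{eq:norms} is the bound that \cite{BC15, RS16, Li18} derive from the sharp Young inequality and interpolation, and the final choice of $\lambda$ is the one made in \cite{Li18}. Lemma \ref{lem:phi} is known in coding theory. Indeed, $\phi(s)$ is the capacity of the binary symmetric channel with crossover probability $(1-s)/2$, and the lemma bounds the capacity of two such channels in series from below by the product of their capacities; see \cite{LHHH05}. The computation above identifies the maximization in \cite{Li18} with this fact.
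\end{rmk}

\section{Discussion of the exponent}\label{sec:exponent}

Using a lower bound from \cite{BM17}, Li observed that \eqref{eq:alpha} is optimal up to a constant factor as $p\to\infty$. Among exponents that do not depend on the dimension, it is in fact exactly optimal for every $p>1$. We are not aware of an earlier statement of this. The examples are Euclidean balls of large dimension, whose role in Young's inequality goes back to Brascamp and Lieb \cite{BL76}.

\begin{prop}\label{prop:sharp}
Let $p>1$ and $0<\beta<\alpha$, with $\alpha$ given by \eqref{eq:alpha}. Let $X$ and $Y$ be independent and uniform on the Euclidean unit ball $B$ of $\R^n$. For all large $n$, we have
$$
N_p^\beta(X+Y)<N_p^\beta(X)+N_p^\beta(Y).
$$
\end{prop}

\begin{proof}
Let $n\geq2$ and let $\omega_n$ be the volume of $B$. The density $f$ of $X$ satisfies $\int f^p=\omega_n^{1-p}$, and the density of $X+Y$ is $k(x)=\omega_n^{-2}|B\cap(x+B)|$. Put $r=(p+1)^{-1/2}$. Suppose that $|x|\leq2r$, and write $x=|x|e$ with $e$ a unit vector. The convex set $B\cap(x+B)$ contains the two points $x/2\pm(1-r)e$. It also contains the $(n-1)$-dimensional ball orthogonal to $e$ with center $x/2$ and radius $\sqrt{1-r^2}$. Hence it contains the double cone that they span. Since $\omega_n\leq2\omega_{n-1}$, we get
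$$
k(x)\geq\frac{2(1-r)(1-r^2)^{(n-1)/2}\omega_{n-1}}{n\omega_n^2}\geq\frac{(1-r)(1-r^2)^{n/2}}{n\omega_n}.
$$
Integrating the $p$-th power over $|x|\leq2r$ gives
$$
\int k^p\geq\left(\frac{1-r}{n}\right)^p\left(4r^2(1-r^2)^p\right)^{n/2}\int f^p.
$$
By \eqref{eq:alpha},
$$
4r^2(1-r^2)^p=\frac{4p^p}{(p+1)^{p+1}}=2^{-(p-1)/\alpha}.
$$
Consequently,
$$
\frac{N_p(X+Y)}{N_p(X)}\leq\left(\frac{n}{1-r}\right)^{2p'/n}2^{1/\alpha}.
$$
As $n\to\infty$, the right side tends to $2^{1/\alpha}<2^{1/\beta}$. Since $N_p(X)=N_p(Y)$, the claim follows.
\end{proof}

\begin{rmk}
Proposition \ref{prop:sharp} does not determine the best exponent in a fixed dimension.
\end{rmk}

\end{document}
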